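# Grothendieck's inequality has no extremizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_G$ be the real or complex Grothendieck constant, and let $K_G(d)$ be the best constant for vectors of dimension $d$. We prove that $K_G(d)<K_G$ for every $d$, settling a question raised by Brunner, Pironio, Acín, Gisin, Méthot and Scarani in 2008. More generally, the constant improves strictly whenever one of the two families of vectors is confined to a compact set. Equality never holds in Grothendieck's inequality for a nonzero matrix or integrable kernel. The proof applies an exactly optimal rounding scheme to a hypothetical extremizer and obtains a contradiction from a rigidity property of John's ultrahyperbolic equations.

## 1. Introduction

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. For a finite matrix $a$ over $\mathbb F$, put
$$\|a\|=\max\Big\{\Big|\sum a_{ij}\varepsilon_i\delta_j\Big|:\ \varepsilon_i,\delta_j\in\mathbb F,\ |\varepsilon_i|,|\delta_j|\le1\Big\}.$$
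The Grothendieck constant $K_G=K_G^{\mathbb F}$ is the least $K$ such that
$$\Big|\sum a_{ij}\langle y_j,x_i\rangle\Big|\le K\|a\| \tag{1}$$
for all $a$ and all $x_i,y_j$ in the unit ball of a Hilbert space over $\mathbb F$. Restricting the vectors to $\mathbb F^d$ gives the constant $K_G(d)$. These constants are nondecreasing in $d$ and converge to $K_G$.

### Previous results

The best numerical bounds are due to Heilman, Jones and Malavolta [8, 9]:
$$1.773\le K_G^{\mathbb R}\le1.7799,\qquad 1.4<K_G^{\mathbb C}<1.404899.$$
König proposed to determine $K_G^{\mathbb R}$ with a sequence of oscillatory Gaussian kernels. His conjecture was disproved in [2], and Xie and Zhang [17] showed that the ratio produced by his test tends to $1$. Suitable operators on Gaussian space do give the ratio $K_G^{\mathbb R}$ in the limit of growing dimension [8, 15].

It has remained open whether a limit is necessary, or whether some matrix, kernel or finite dimension already gives $K_G$. Brunner et al. [4] singled out the statement that $K_G(d)<K_G$ for all $d$ as "plausible but unproven". Their intended application, to dimension witnesses, was later obtained by other means [3].

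To our knowledge, the strict inequality was known only for finitely many $d$, by comparing numerical bounds; see [1, 5]. Krivine's upper bounds for $K_G^{\mathbb R}(d)$ tend to $1.7822\ldots>K_G^{\mathbb R}$, so they cannot settle the question for large $d$.

### New results

Both theorems hold over $\mathbb R$ and over $\mathbb C$.

**Theorem 1.** *For every norm-compact subset $X$ of the unit ball of a Hilbert space, there is $K_X<K_G$ such that (1) holds with $K=K_X$ whenever all the $x_i$ lie in $X$. In particular,*
$$K_G(d)<K_G\qquad\text{for every }d.$$

An operator between $L_2$ spaces acts coordinatewise on Hilbert-valued functions.

**Theorem 2.** *Let $(S,\mu)$ and $(S',\nu)$ be probability spaces, and let $A:L_2(\nu)\to L_2(\mu)$ be a nonzero bounded operator. Let $x:S\to H$ and $y:S'\to H$ be measurable maps into the unit ball of a separable Hilbert space. Then*
$$|\langle Ay,x\rangle|<K_G\,\|A\|_{\infty\to1}.$$

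**Corollary 3.**

1. *The kernel form of Grothendieck's inequality is strict for every nonzero integrable kernel and every pair of strongly measurable vector fields in the unit ball.*
2. *For every bipartite quantum state on separable Hilbert spaces, the supremum of its violation ratios over all correlation Bell inequalities is less than $K_G^{\mathbb R}$.*

The results are qualitative. We obtain no explicit value for the gap, and we do not prove that $K_G(d)<K_G(d+1)$ for every $d$.

### Idea of the proof

An exactly optimal rounding scheme, applied to an extremizer, must return an optimal scalar solution with probability one. Hence the sum $U_s$ along row $s$ always has the sign assigned to $x_s$. This sign cannot change when the Gaussian randomness moves in directions that $x_s$ does not see.

As a function of that randomness, $U_s$ also satisfies the equations that John [12] found for the X-ray transform. We show that these facts force either the rounding to be one-dimensional or $A$ to be local. One-dimensional rounding is too weak to be optimal, and a local operator gives ratio at most $1$.

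We use standard facts about Wiener chaos and the Cameron–Martin theorem [11]. The only numerical inputs are $K_G>1$, Krivine's bound $K_G^{\mathbb R}<1.783$ [13], and Haagerup's bound $K_G^{\mathbb C}<1.405$ [7].

Inner products are linear in the first variable, and $\mathbb T=\{u\in\mathbb F:|u|=1\}$. On a first reading one may take $\mathbb F=\mathbb R$ and ignore all conjugates.

## 2. Reduction to Theorem 2

*Proof of Theorem 1.* Projecting the $y_j$ onto the closed span of $X$, we may assume that $H$ is separable. Let $Y$ be its unit ball with the weak topology.

If the theorem fails, there are matrices $a^{(n)}$ of norm one, and vectors $x_i^{(n)}\in X$ and $y_j^{(n)}\in Y$, for which the sums in (1) tend to $K_G$. The forms
$$B_n(\psi,\phi)=\sum a^{(n)}_{ij}\,\psi(y^{(n)}_j)\,\overline{\phi(x^{(n)}_i)}$$
on $C(Y)\times C(X)$ have norm at most one. Let $B$ be a pointwise cluster point.

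By the factorization form of Grothendieck's theorem [6], there are probability measures $\mu$ on $X$ and $\nu$ on $Y$ with $|B(\psi,\phi)|\le K_G\|\psi\|_{L_2(\nu)}\|\phi\|_{L_2(\mu)}$. Thus $B(\psi,\phi)=\langle A\psi,\phi\rangle$ for a bounded operator $A$. Lusin's theorem gives $\|A\|_{\infty\to1}\le1$.

Let $x,y$ be the inclusion maps, and let $\Pi_l$ project onto the first $l$ vectors of an orthonormal basis. By compactness, $\epsilon_l=\sup_{v\in X}|v-\Pi_lv|\to0$. Replacing $x_i^{(n)}$ by $\Pi_lx_i^{(n)}$ changes the sum in (1) by at most $K_G\epsilon_l$. Passing to the cluster point gives
$$|\langle Ay,\Pi_lx\rangle-K_G|\le K_G\epsilon_l.$$
Hence $\langle Ay,x\rangle=K_G$, contradicting Theorem 2. ∎

*Proof of Corollary 3.* For a kernel $a$, let $\mu,\nu$ be the marginals of $|a|/\|a\|_1$. The associated form is bounded on $L_2(\nu)\times L_2(\mu)$ by Cauchy–Schwarz, so Theorem 2 applies.

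For the second statement, purify the state on the second party's side, and let $\varrho$ be the first party's reduced state. In Schmidt bases, the correlation of self-adjoint contractions $P,Q$ is the Hilbert–Schmidt inner product of $\varrho^{1/4}P\varrho^{1/4}$ and $\varrho^{1/4}Q^{\mathsf T}\varrho^{1/4}$. Since $\varrho^{1/4}$ has Schatten $4$-norm one, these self-adjoint operators lie in a compact subset of the Hilbert–Schmidt unit ball. Apply Theorem 1. ∎

## 3. Gaussian rounding functions

Naor and Regev [14] proved that Gaussian rounding schemes are asymptotically optimal. We describe their limits with the graded Gaussian space of [8]; see also [16]. Over $\mathbb R$, Lemmas 4 and 5 are essentially in [8], where the first is derived from the closure theorem of [10]. We give proofs covering both fields.

Let $\gamma$ be the standard Gaussian measure on $\mathbb F^{\mathbb N}$, with $\mathbb E|z_i|^2=1$. A *grading* gives each variable $z_i$ an integer *type* $(p_i,q_i)$, where $p_i\ge1$ and $p_i\ge q_i\ge0$. We require $q_i=0$ if $\mathbb F=\mathbb R$. The *grade* of $z_i$ is $k_i=p_i+q_i$.

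The conjugate $\bar z_i$ has type $(q_i,p_i)$. Types and grades extend additively to monomials $\rho$, and $|\rho|$ denotes the grade. Let $\mathrm{He}_\rho$ be the orthonormal Hermite basis, indexed by leading monomials. Let $P_k$ project onto its elements of grade $k$. For $0<r\le1$, the operator $T_r=\sum r^kP_k$ satisfies
$$T_rF(z)=\int F(z^r)\,d\gamma(z'),\qquad z_i^r=r^{k_i}z_i+\sqrt{1-r^{2k_i}}\,z_i'. \tag{2}$$

The group $\mathbb T$ acts by $(u\cdot z)_i=u^{p_i-q_i}z_i$. Call $F$ *odd* if $F(u\cdot z)=uF(z)$ for all $u\in\mathbb T$. The expansion of an odd function involves only odd grades $k$. The corresponding type is $(k,0)$ over $\mathbb R$ and $(\frac{k+1}2,\frac{k-1}2)$ over $\mathbb C$.

A *pair* consists of two odd $\mathbb F$-valued functions $F,G$ on the same graded space, with $|F|,|G|\le1$. Its *profile* is the sequence
$$b_k=\langle P_kG,P_kF\rangle,\qquad k=1,3,5,\dots.$$
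Note that $\sum|b_k|\le1$. Let $\mathcal C$ be the coordinatewise closure of the set of profiles of pairs in finitely many grade-one variables. It is compact and metrizable.

**Lemma 4.** *Every $b\in\mathcal C$ is the profile of a pair.*

*Proof.* Take pairs $(F_n,G_n)$ in finitely many grade-one variables whose profiles tend to $b$. Regard their domains as real Gaussian spaces. Fix a free ultrafilter, and let $\mathcal W_k$ be the Hilbert ultraproduct of their real $k$-th Wiener chaoses. By hypercontractivity, both the ordinary product and the Wick product $\diamond$ pass to the algebraic sum of the $\mathcal W_k$.

For $k\ge1$, call $\xi\in\mathcal W_k$ *primitive* if it is orthogonal to $\mathcal W_j\diamond\mathcal W_{k-j}$ for all $0<j<k$. By induction, Wick products of primitives span a dense subspace of $\mathcal W_k$.

Represent a primitive by symmetric $k$-tensors $f_n$, and view $f_n$ as a matrix by splitting its indices into two nonempty groups. Testing against the top singular vectors shows that its operator norm tends to zero. Hence contracting $f_n$ with any bounded sequence of tensors over $j$ indices, where $0<j<k$, gives a sequence tending to zero in Hilbert–Schmidt norm.

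In the diagram formula for a product of primitives, two factors must therefore be contracted completely or not at all. Thus
$$\xi\cdot(\xi_1\diamond\dots\diamond\xi_m)=\xi\diamond\xi_1\diamond\dots\diamond\xi_m+\sum_{l=1}^m\langle\xi,\xi_l\rangle\mathop{\diamond}_{l'\ne l}\xi_{l'}.$$
This is the Hermite recursion. So Wick monomials in orthonormal primitives are the corresponding Hermite polynomials in them. Taking expectations shows that orthonormal primitives have the moments of independent standard Gaussians. Their representatives $\xi^{(n)}$ therefore converge jointly in law to such Gaussians along the ultrafilter.

Choose countably many orthonormal primitives $\xi_i$ such that the closed complex span of their Wick monomials contains all $(P_kF_n)_n$ and $(P_kG_n)_n$. Over $\mathbb C$, the circle acts on $\mathcal W_k$ with frequencies in $\{k,k-2,\dots,-k\}$ and preserves primitivity. We can then choose the family to consist of fixed vectors and bases of rotated planes.

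The map $p\mapsto p(\xi)$ on polynomials extends to an isometry respecting the grading and the action of $\mathbb T$. Let $F,G$ be the preimages of $\sum_k(P_kF_n)_n$ and $\sum_k(P_kG_n)_n$. They are odd and have profile $b$. For every polynomial $p$,
$$|\langle F,p\rangle|=\lim_n|\langle F_n,p(\xi^{(n)})\rangle|\le\lim_n\mathbb E|p(\xi^{(n)})|=\mathbb E|p|.$$
Hence $|F|\le1$, and likewise $|G|\le1$.

Finally, over $\mathbb C$, a plane of degree $k$ and frequency $j>0$ is a complex variable of type $(\frac{k+j}2,\frac{k-j}2)$. A fixed vector, together with a dummy imaginary part, is a variable of type $(\frac k2,\frac k2)$. Add further dummy variables if necessary. ∎

**Lemma 5.** *There is a probability measure on $\mathcal C$ with barycenter $(1/K_G,0,0,\dots)$.*

*Proof.* Otherwise, Hahn–Banach gives a finitely supported sequence $(a_k)$ with
$$\operatorname{Re}a_1/K_G>\sup_{b\in\mathcal C}\operatorname{Re}\sum a_kb_k=\sup_n\|B_n\|_{\infty\to1}.$$
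Here $B_n$ is $\sum a_kP_k$ on $\mathbb F^n$, composed with the projection onto odd functions. Apply Grothendieck's inequality to $B_n$ with both vector fields equal to $z/|z|$. The $L_2$ distance from $z/|z|$ to $z/\sqrt n$ tends to zero, so $|a_1|\le K_G\sup_n\|B_n\|_{\infty\to1}$. This is a contradiction. ∎

The next lemma plays the role of the one-dimensional König theorem [2, 17]. Put $t=3/4$ if $\mathbb F=\mathbb R$, and $t=4/5$ if $\mathbb F=\mathbb C$.

**Lemma 6.** *If $(F,G)$ is a pair and $G$ depends on a single variable of grade one, then $\operatorname{Re}(b_1-tb_3)<1/K_G$.*

*Proof.* Replace $F$ by its conditional expectation given that variable $z$. Let $e_1=z$. Let $e_3=z(z^2-3)/\sqrt6$ over $\mathbb R$, and $e_3=z(|z|^2-2)/\sqrt2$ over $\mathbb C$. Then
$$b_1-tb_3=\langle BG,F\rangle,\qquad B=\langle\cdot,e_1\rangle e_1-t\langle\cdot,e_3\rangle e_3.$$
Put $\phi=z/|z|$ and $c=\mathbb E|z|$. Direct computation gives $B\phi=W\phi$, where
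$$W=\frac{c|z|(5+z^2)}8\ \text{ over }\mathbb R,\qquad W=\frac{c|z|(3+|z|^2)}5\ \text{ over }\mathbb C.$$

The operator $W^{-1/2}BW^{-1/2}$ is a difference of two positive rank-one operators, so it has at most one positive eigenvalue. That eigenvalue is $1$, with eigenvector $W^{1/2}\phi$. The operator is bounded below by $-I$, where $I=t\,\mathbb E(|e_3|^2/W)$. To estimate $I$, let $\xi=|z|^2$ under the tilted law $|z|\,d\gamma/c$.

Over $\mathbb R$, $\xi$ is exponential with mean $2$, so
$$I=\mathbb E\frac{(\xi-3)^2}{5+\xi}\le\frac{\mathbb E(\xi-3)^2}5=1.$$
Over $\mathbb C$, $\xi$ has the Gamma$(3/2)$ law. For $j=0,1,2$, the values of $\mathbb E\,\xi^j(\xi-2)^2$ are $\frac74,\frac{33}8,\frac{345}{16}$. By Cauchy–Schwarz,
$$I=2\,\mathbb E\frac{(\xi-2)^2}{3+\xi}=\frac23\Big(\frac74-\mathbb E\frac{\xi(\xi-2)^2}{3+\xi}\Big)\le\frac23\Big(\frac74-\frac{(33/8)^2}{99/8+345/16}\Big)<\frac56.$$

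The operator therefore has norm one, and $|\langle BG,F\rangle|\le\mathbb EW$. Finally, $1/\mathbb EW$ equals $4\pi/7>1.79$ over $\mathbb R$ and $40/(9\pi)>1.41$ over $\mathbb C$. In each case it exceeds $K_G$. ∎

## 4. Rounding a hypothetical extremizer

The non-strict form of Theorem 2 follows from (1) by approximation with simple functions. Suppose from now on that equality holds. We may normalize so that
$$\|A\|_{\infty\to1}=1,\qquad\langle Ay,x\rangle=K_G.$$
Padding $x$ and $y$ in two new orthogonal directions, we may assume $|x|=|y|=1$.

For $v\in H$, write $v^{[p,q]}=v^{\otimes p}\otimes\bar v^{\otimes q}$, and let $H^{[p,q]}$ be the closed span of these tensors. Write $v^{[\rho]}$ when $(p,q)$ is the type of a monomial $\rho$. For odd $k$, write $v^{[k]}$ for the type occurring in odd functions at grade $k$. Set
$$M_k=A(y^{[k]}),\qquad m_k=\langle M_k,x^{[k]}\rangle,\qquad L_r(b)=\operatorname{Re}\sum_kr^km_kb_k.$$
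The sequence $(m_k)$ is bounded, and $m_1=K_G$.

Given a grading, let $\omega_i$ be independent standard Gaussian linear functionals on $H^{[p_i,q_i]}$. Realize them by their coordinates in orthonormal bases, on a probability space $(\Omega,\mathbb P)$. Put
$$Z(v)=\big(\omega_i(v^{[p_i,q_i]})\big)_{i\ge1}.$$
For a unit vector $v$, this sequence has law $\gamma$. By Mehler's formula, there are linear isometries $J_\rho$ into $L_2(\mathbb P)$, with mutually orthogonal ranges, such that $\mathrm{He}_\rho(Z(v))=J_\rho v^{[\rho]}$ for all unit $v$.

For a pair $(F,G)$ with profile $b$, define
$$U_s(\omega)=A\big[G(Z(y))\big](s).$$
For almost every $\omega$,
$$\int|U_s|\,d\mu(s)\le1,\qquad\int|U_s|^2\,d\mu(s)\le\|A\|_{2\to2}^2. \tag{3}$$
For almost every $s$, we have the orthogonal expansion
$$U_s=\sum_\rho\widehat G(\rho)\,J_\rho M_{|\rho|}(s). \tag{4}$$
Consequently,
$$L_r(b)=\operatorname{Re}\,\mathbb E\int U_s\,\overline{T_rF(Z(x_s))}\,d\mu(s)\le1. \tag{5}$$

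By Lemma 4, $L_r\le1$ on all of $\mathcal C$. Under the measure in Lemma 5, the mean of $1-L_r(b)$ is $1-r$, and the mean of $b_1-tb_3$ is $1/K_G$. Using Fatou's lemma, we can therefore choose a single $b\in\mathcal C$ with
$$L_1(b)=1,\qquad\liminf_{r\uparrow1}\frac{1-L_r(b)}{1-r}<\infty,\qquad\operatorname{Re}(b_1-tb_3)\ge\frac1{K_G}. \tag{6}$$

Fix a pair with this profile. Unitary changes of the grade-one variables preserve profiles. After such a change and a relabelling, one of the following holds.

* **Case I.** The variables $z_1,z_2$ have grade one, and $G$ is not translation invariant along any $\mathbb F$-line in the $(z_1,z_2)$-plane.
* **Case II.** The variable $z_1$ has grade at least two, and $G$ depends on it.

Indeed, suppose that $G$ depends only on grade-one variables. The vectors $\eta\in\ell_2$ such that $G$ is invariant along $\mathbb F\eta$ form a closed subspace. By Lemma 6 and (6), its codimension is at least two. Choose the first two coordinate directions orthogonal to it.

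Since $L_1(b)=1$, equations (3) and (5) give
$$U_s=|U_s|\,F(Z(x_s))\quad\text{almost everywhere}. \tag{7}$$
In the real case we also need to know that $U_s$ is small where its sign changes.

**Lemma 7.** *Let $\mathbb F=\mathbb R$. There are $r_l\uparrow1$ such that, for almost every $s$ and every $j$,*
$$\sum_l\mathbb E\Big[|U_s|\,\big(|F-T_{r_l}F|+|\partial_jT_{r_l}F|\big)(Z(x_s))\Big]<\infty.$$

*Proof.* Put $z=Z(x_s)$, and let $z^r$ be as in (2). Let $\mathbb E_*$ denote expectation under the probability measure $|U_s|\,d\mu\,d\mathbb P\,d\gamma(z')$. Under this measure $|F(z)|=1$, so
$$D:=|F(z^r)-F(z)|=1-F(z)F(z^r)\in[0,2].$$
By (5)–(7), $\mathbb E_*D=1-L_r(b)\le C(1-r)$ along a sequence $r\uparrow1$. This bounds the first term.

Differentiating (2) gives
$$\partial_jT_rF(z)=\frac{r^{k_j}}{\sqrt{1-r^{2k_j}}}\int z_j'\,\big(F(z^r)-F(z)\big)\,d\gamma(z').$$
By Hölder's inequality,
$$\mathbb E_*|\partial_jT_rF(z)|\le(1-r)^{-1/2}\,3^{1/4}\,(\mathbb E_*D^{4/3})^{3/4}\le C'(1-r)^{1/4}.$$
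Choose a subsequence with $\sum_l(1-r_l)^{1/4}<\infty$, and use Fubini's theorem. ∎

## 5. John's equations

Choose a bounded linear form $\ell$ on $H$ with $\ell(x)\ne0$ and $\ell(y)\ne0$ almost everywhere. Almost every sample from a nondegenerate Gaussian measure on $H^*$ has this property.

Fix an orthonormal basis of $H$ and, for now, one basis vector $e$. For a parameter $\kappa\in\mathbb F$, define functions of $v\in H$ by
$$\tau(v)=\frac{\langle v,e\rangle}{\ell(v)},\qquad\theta=\tau-\kappa,\qquad c_j=\ell^{p_j}\bar\ell^{\,q_j}\quad(j\ge1).$$
In Case I, put $c_0=0$. In Case II, put $c_0=c_1\theta$ if $p_1\ge2$, and $c_0=c_1\bar\theta$ if $(p_1,q_1)=(1,1)$.

Any product of $p_j$ linear forms and $q_j$ conjugate-linear forms can be added to the field $Z_j(\cdot)$ by a Cameron–Martin shift of $\omega_j$. Since $\ell\theta$ is a linear form, the following shifts exist:

* For $j\ge1$, the shift $\alpha_j$ adds $c_j$ to $Z_j$, and $\beta_j$ adds $c_j\theta$ to $Z_j$.
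* The shift $\alpha_0$ adds $c_0$ to $Z_1$, and $\beta_0$ adds $c_0\theta$ to $Z_1$.

The *$n$-slice* of a function $V$ through $\omega$ is
$$(\zeta,w)\longmapsto V\Big(\omega+\sum_{j=0}^n(\zeta_j\alpha_j+w_j\beta_j)\Big),\qquad\zeta,w\in\mathbb F^{n+1}.$$
By Cameron–Martin and Fubini, a set is $\mathbb P$-null exactly when almost all its $n$-slices are Lebesgue-null. Also, almost all slices of an integrable function are locally integrable.

Call a function on a Euclidean space *moderate* if it is square integrable with weight $(1+|\cdot|)^{-M}$ for some exponent $M$. Call $V$ a *solution* if, for each $n$, almost every $n$-slice is moderate and satisfies
$$\partial_{\zeta_i}\partial_{w_j}V=\partial_{\zeta_j}\partial_{w_i}V\qquad(0\le i,j\le n) \tag{8}$$
as a distribution. Over $\mathbb C$ these are Wirtinger derivatives, and we also require the equations with all derivatives conjugated. The real and imaginary parts of a solution are therefore solutions.

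**Lemma 8.** *For almost every $s$, the function $U_s$ is a solution for $\kappa=\tau(x_s)$, with exponent depending only on $n$. If $\mathbb F=\mathbb R$, the same holds for $|U_s|$.*

*Proof.* The finite-dimensional span $E$ of the shifts with index at most $n$ does not depend on $\kappa$. By (3) and Fubini, for almost every $(s,\omega)$ the function $h\mapsto U_s(\omega+h)$ is moderate on $E$, with exponent $\dim_{\mathbb R}E+1$. A slice is its pullback by a linear surjection. This proves the growth assertion.

Fix $\kappa$. For each $v$ with $\ell(v)\ne0$, the slice of $G(Z(v))$ is a bounded function of $\zeta+\theta(v)w$. On such a function $\partial_{w_j}=\theta(v)\partial_{\zeta_j}$, so (8) holds. Since $A$ commutes with integration against test functions, the slice of $U_s$ satisfies (8) for almost every $(s,\omega)$.

As differential equations on $E$, the equations (8) depend continuously on $\kappa$. Using countable dense sets of parameters and test functions, we see that for almost every $(s,\omega)$ they hold for all $\kappa$. In particular they hold for $\kappa=\tau(x_s)$.

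Now let $\mathbb F=\mathbb R$, and put $\Phi_l=T_{r_l}F(Z(x_s))$. Since $\theta(x_s)=0$, the slices of $\Phi_l$ are smooth functions of $\zeta$ alone. Hence
$$(\partial_{\zeta_i}\partial_{w_j}-\partial_{\zeta_j}\partial_{w_i})(\Phi_lU_s)=\partial_{w_j}(U_s\,\partial_{\zeta_i}\Phi_l)-\partial_{w_i}(U_s\,\partial_{\zeta_j}\Phi_l).$$
By (7) and Lemma 7, on almost every slice we have $\Phi_lU_s\to|U_s|$ and $U_s\,\partial_{\zeta_i}\Phi_l\to0$ in $L_1^{\rm loc}$. Passing to the limit proves (8) for $|U_s|$. ∎

## 6. Rigidity

Fix a typical $s$, and put $\kappa=\tau(x_s)$ and $z=Z(x_s)$. The shifts $\beta_j$ and $\alpha_0$ do not move $z$. For $j\ge1$, the shift $\alpha_j$ translates $z_j$ by $c_j(x_s)\ne0$ and fixes the other $z_i$.

Define complex-valued functions by
$$\begin{aligned}
V&=U_s,&\Theta&=F(z)&&\text{if }\mathbb F=\mathbb C,\\
V&=U_s^++iU_s^-,&\Theta&=F^+(z)+iF^-(z)&&\text{if }\mathbb F=\mathbb R,
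\end{aligned}$$
where the superscripts denote positive and negative parts. By Lemma 8, $V$ is a solution. By (7), $V=|U_s|\Theta$.

The maps $\omega\mapsto u\cdot\omega=(u^{p_i-q_i}\omega_i)_i$ preserve $\mathbb P$. Since $F$ and $G$ are odd, both $V$ and $\Theta$ have the symmetry
$$f(i\cdot\omega)=if(\omega)\ \text{ over }\mathbb C,\qquad f((-1)\cdot\omega)=i\overline{f(\omega)}\ \text{ over }\mathbb R. \tag{9}$$

Put $w_*=(w_1,w_2)$ and $\beta_*=(\beta_1,\beta_2)$ in Case I. Put $w_*=w_0$ and $\beta_*=\beta_0$ in Case II. Fourier transforms use the pairing $\operatorname{Re}\sum\xi_jw_j$.

A *filter* is a real, $\mathbb T$-invariant Schwartz function $\chi(w_*)$ whose Fourier transform has compact support. Define
$$(\chi*V)(\omega)=\int\chi(w_*)\,V(\omega-w_*\cdot\beta_*)\,dw_*.$$
This is a solution satisfying (9). It is pointwise a real multiple of $\Theta$.

**Lemma 9.** *Let $\chi,\chi'$ be filters.*

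* *In Case I, suppose that $\xi_1\xi_2'\ne\xi_2\xi_1'$ for all $\xi\in\operatorname{supp}\widehat\chi$ and $\xi'\in\operatorname{supp}\widehat{\chi'}$. Then $\chi*V=0$ almost surely, or $\chi'*V=0$ almost surely.*
* *In Case II, if $0\notin\operatorname{supp}\widehat\chi$, then $\chi*V=0$ almost surely.*

*Proof.* Put $f=\chi*V$. Put $f'=\chi'*V$ in Case I and $f'=\Theta$ in Case II. Since $\Theta$ is not the zero function, it suffices to show that $f$ or $f'$ vanishes almost surely.

*Step 1: propagation within a slice.* The $z_i$ are some of the coordinates of $\omega$ in a suitable orthonormal basis. Write $\omega=(z,\varpi)$, with $\varpi$ independent of $z$. Let $\omega'=(z,\varpi')$, where $\varpi'$ is an independent copy of $\varpi$.

Fix $n\ge2$ and a typical $(\omega,\omega')$. Using the $n$-slice of $f$ through $\omega$ and that of $f'$ through $\omega'$, define
$$\Gamma_\delta(\zeta,w,w')=\operatorname{Im}\big[f(\zeta+\delta,w)\,\overline{f'(\zeta,w')}\big],\qquad\delta\in\mathbb F^{n+1}.$$
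Both slices are moderate, so $\Gamma_\delta$ is a tempered distribution depending continuously on $\delta$. At $\delta=0$, the values of $f$ and $f'$ are real multiples of the same value of $\Theta$. Thus $\Gamma_0=0$.

The function $\Gamma$ is a difference of products of real solutions of (8). In Case I, it satisfies
$$(\partial_{w_1}\partial_{w_2'}-\partial_{w_2}\partial_{w_1'})\,\partial_{\delta_j}\Gamma=\partial_{w_j}(\partial_{\zeta_1}\partial_{w_2'}-\partial_{\zeta_2}\partial_{w_1'})\,\Gamma. \tag{10}$$
To see this, expand the right side. The terms in which a $\zeta$-derivative hits the second factor cancel by (8). Applying (8) to the first factor turns the remaining terms into the left side.

In Case II, $f'$ does not depend on $\zeta_0$, so (8) gives
$$\partial_{w_0}\partial_{\delta_j}\Gamma=\partial_{w_j}\partial_{\zeta_0}\Gamma. \tag{11}$$
These calculations are valid for distributions, because the products are tensor products in the variables $(\zeta+\delta,w)$ and $(\zeta,w')$. Over $\mathbb C$, the conjugate equations hold as well.

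Take the Fourier transform in $(\zeta,w,w')$, and let $\xi,\xi'$ be dual to $w,w'$. Let $O$ be the open set $\{\xi_1\xi_2'\ne\xi_2\xi_1'\}$ in Case I, and $\{\xi_0\ne0\}$ in Case II. By the hypothesis on the filters, $\widehat\Gamma_\delta$ is supported in $O$.

On $O$ we may divide by the symbol on the left of (10) or (11). This gives
$$\nabla_\delta\widehat\Gamma_\delta=g\,\widehat\Gamma_\delta,$$
where $\nabla_\delta$ is the real gradient and $g$ is a smooth vector function of the frequency alone. Hence $e^{-\delta\cdot g}\widehat\Gamma_\delta$, as a distribution on $O$, is independent of $\delta$. It vanishes at $\delta=0$. Therefore $\Gamma_\delta=0$ for all $\delta$, and so
$$f(\zeta,w)\,\overline{f'(\zeta',w')}\in\mathbb R\quad\text{for almost all }(\zeta,w,\zeta',w'). \tag{12}$$

*Step 2: a zero–one law.* Suppose that neither $f$ nor $f'$ vanishes almost surely. Consider the events
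$$B=\{|\operatorname{Re}f|>|\operatorname{Im}f|\},\qquad B'=\{|\operatorname{Im}f'|>|\operatorname{Re}f'|\}.$$
Both have positive probability. Over $\mathbb R$ this follows from (9), since $f$ and $f'$ take values on the coordinate axes. Over $\mathbb C$ it follows because $f(u\cdot\omega)=uf(\omega)$ for every $u\in\mathbb T$, and likewise for $f'$.

Let $E_n$ be the event that the $n$-slice of $B$ has positive Lebesgue measure. It is invariant under all shifts of index at most $n$. The set $B\setminus E_n$ has null $n$-slices, so it is null. Applying this with $n+1$ as well gives
$$B\subset E_n\subset E_{n+1}\quad\text{up to null sets}.$$

Put $D_n=\{z:\mathbb P(E_n\mid z)>0\}$. For $1\le j\le n$, a multiple of $\alpha_j$ translates $z_j$ by an arbitrary amount and translates $\varpi$ by a Cameron–Martin vector. It follows that $D_n$ does not depend on $z_1,\dots,z_n$, up to a null set.

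The increasing union of the $D_n$ is thus a tail event of positive probability. By Kolmogorov's zero–one law, $\gamma(D_n)\to1$. The same holds for the sets $D_n'$ obtained from $B'$ through the corresponding events $E_n'$.

For large $n$, conditional independence now gives
$$\mathbb P(\omega\in E_n,\ \omega'\in E_n')>0.$$
But a value of $f$ on $B$ and a value of $f'$ on $B'$ never lie on the same real line. This contradicts (12). ∎

**Lemma 10.** *There is an absolute constant $N$ with the following property. For almost every $s$, there is a shift $h$ such that, for almost every $\omega$, the function $\lambda\mapsto U_s(\omega+\lambda h)$ agrees almost everywhere with a polynomial of degree less than $N$ in $\lambda,\bar\lambda$. In Case I, $h=\eta_1\beta_1+\eta_2\beta_2$ for a unit vector $\eta\in\mathbb F^2$. In Case II, $h=\beta_0$.*

*Proof.* Let $\Sigma$ be the set of frequencies $\xi$ such that every $\mathbb T$-invariant neighbourhood of $\xi$ contains $\operatorname{supp}\widehat\chi$ for some filter with $\chi*V\ne0$. By Lemma 9, any two points of $\Sigma$ are linearly dependent in Case I, and $\Sigma\subset\{0\}$ in Case II. Thus $\Sigma\subset\{\eta\cdot\xi=0\}$ for some unit vector $\eta$, with $\eta=1$ in Case II.

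For each $\xi\notin\Sigma$, there is a filter with $\widehat\chi(\xi)\ne0$ and $\chi*V=0$. Countably many such filters suffice. So, almost surely, the Fourier transform of
$$w_*\mapsto V(\omega+w_*\cdot\beta_*)$$
is supported in $\{\eta\cdot\xi=0\}$.

By Lemma 8 with $n=2$, Fubini and Cameron–Martin, this function is almost surely moderate with an absolute exponent. Its Fourier transform therefore has order less than an absolute constant $N$. A distribution of that order supported in $\{\eta\cdot\xi=0\}$ is annihilated by every monomial of degree $N$ in $\eta\cdot\xi$ and its conjugate.

Hence all $N$-th derivatives of $V$ along $\mathbb Fh$ vanish. The same is true of $U_s$, which equals $V$ or $\operatorname{Re}V-\operatorname{Im}V$. ∎

## 7. Locality, and the proof of Theorem 2

A function $\psi$ on $H$ is *odd* if $\psi(uv)=u\psi(v)$ for all $u\in\mathbb T$. By a *polynomial* on $H$ we mean a polynomial in $\ell$, finitely many coordinates, and their conjugates.

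For a homogeneous odd polynomial $P$ of degree $k$, let $A_sP$ be the value of the corresponding linear functional on $M_k(s)$. Extend this linearly to all odd polynomials. Then $A_sP=A[P(y)](s)$ for almost every $s$.

**Lemma 11.** *Put $R=N$ in Case I and $R=2N$ in Case II. For almost every $s$ and every odd polynomial $P$,*
$$A_s\big(P\,|\ell|^{2Nk_1}\,|\tau-\tau(x_s)|^{2R}\big)=0. \tag{13}$$

*Proof.* Fix $s$ and $h$ as in Lemma 10. In Case I, rotate $(z_1,z_2)$ and $(\omega_1,\omega_2)$ together so that $\eta=(1,0)$. Formula (4) remains valid, since this only changes the Hermite basis within each grade.

In both cases, $G$ now depends on $z_1$, and $h$ only adds a polynomial $h(v)$ to $Z_1(v)$. This polynomial satisfies
$$|h(v)|^{2N}=|\ell(v)|^{2Nk_1}\,|\tau(v)-\tau(x_s)|^{2R}.$$
We may assume $h\ne0$, since otherwise (13) is trivial.

Expand functions of $\omega$ in a Hermite basis that has $h$ as a coordinate direction. Lemma 10 says that $U_s$ involves only basis elements of degree less than $N$ in that coordinate. Different terms in (4) involve disjoint sets of basis elements, because $\rho$ records their degrees in each $\omega_i$ and $\bar\omega_i$. Hence each term of (4) is annihilated by $\partial_h^N$ and $\bar\partial_h^N$.

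The function $G$ is bounded and depends on $z_1$, so it is not a polynomial in $z_1,\bar z_1$. There are therefore monomials $\rho$ of arbitrarily large grade with $\widehat G(\rho)\ne0$ that are divisible by $z_1^N$ or by $\bar z_1^N$.

If $\rho=z_1^N\rho'$, the chain rule gives
$$\partial_h^NJ_\rho v^{[\rho]}=C_\rho\,h(v)^N\,J_{\rho'}v^{[\rho']},\qquad C_\rho>0.$$
Both sides extend to bounded linear maps of the tensor $v^{[\rho]}$, and $J_{\rho'}$ is injective. So the contraction of $M_{|\rho|}(s)$ with $h^{\otimes N}$ is zero. If $\bar z_1^N$ divides $\rho$, the same argument applies with $\bar h$. In either case,
$$A_s(P\,|h|^{2N})=0 \tag{14}$$
for every homogeneous odd polynomial $P$ of degree $|\rho|-2Nk_1$. These degrees are unbounded.

It remains to lower the degree. Since $|y|=1$, for each odd polynomial $Q$ we have $A[Q(y)|\Pi_ly|^2]\to A[Q(y)]$ in $L_2(\mu)$. The space of polynomials has a countable basis. So along one subsequence, for almost every $s$,
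$$A_s(Q\,|\Pi_l\cdot|^2)\to A_sQ\quad\text{for all odd }Q.$$
Consequently, (14) in one degree implies (14) in the degree two lower. It therefore holds in every odd degree. ∎

*Proof of Theorem 2.* Expand the last factor in (13) by the binomial theorem. The left side becomes a finite sum of terms
$$\tau(x)^i\,\overline{\tau(x)}^{\,j}\,A[(Pg_{ij})(y)],$$
where the $g_{ij}$ are fixed $\mathbb T$-invariant polynomials.

Odd polynomials are dense among odd functions in $L_2$ of the law of $y$. To see this, symmetrize the law under $\mathbb T$, which does not change the norms of odd functions. Then apply Stone–Weierstrass on the weakly compact unit ball, and project onto odd functions. Since $A$ is bounded on $L_2$, the expanded identity extends to every bounded odd Borel function $P$.

Let $\psi$ be bounded, odd and supported in $\{|\ell|\ge\epsilon\}$. For $\lambda\in\mathbb F$, put $\phi_\lambda=e^{i\operatorname{Re}(\lambda\tau)}$ and
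$$\Psi(\lambda)=\mathbf 1_{\{|\ell(x)|\ge\epsilon\}}\ \overline{\phi_\lambda(x)}\ A[(\psi\phi_\lambda)(y)]\in L_2(\mu).$$
This is a smooth bounded function of $\lambda$. Taking $P=\psi\phi_\lambda|\ell|^{-2Nk_1}$ in the extended identity gives $\Delta_\lambda^R\Psi=0$. A bounded polyharmonic function is constant, so $\Psi(\lambda)=\Psi(0)$.

Letting $\epsilon\to0$, we obtain
$$A[(\psi\phi)(y)]=\phi(x)\,A[\psi(y)]\quad\text{for all bounded odd }\psi, \tag{15}$$
whenever $\phi=\phi_\lambda$. The basis vector $e$ used to define $\tau$ was arbitrary.

The bounded $\mathbb T$-invariant functions $\phi$ satisfying (15) form an algebra closed under bounded pointwise limits. By the monotone class theorem, this algebra contains every bounded Borel function of $v/\ell(v)$.

Take $\psi=\ell/|\ell|$. On the unit sphere, $v/\psi(v)$ is the normalization of $v/\ell(v)$. We may therefore apply (15) with $\phi$ equal to any coordinate of $v/\psi(v)$. This gives
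$$Ay=x\,\overline{\psi(x)}\,A[\psi(y)].$$
Hence
$$K_G=\langle Ay,x\rangle=\langle A[\psi(y)],\psi(x)\rangle\le\|A\|_{\infty\to1}=1.$$
This contradicts $K_G>1$ and proves the theorem. ∎
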